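\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\usepackage{tikz}
\usepackage{indentfirst}
\usepackage{hyperref}
\hypersetup{colorlinks=true}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\TT}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\comp}{\mathsf{comp}}
\newcommand{\asc}{\mathsf{asc}}
\newcommand{\ldr}{\mathsf{ldr}}
\newcommand{\rmax}{\mathsf{rmax}}
\newcommand{\slmax}{\mathsf{slmax}}
\newcommand{\leaves}{\mathsf{leaves}}
\newcommand{\sub}{\mathsf{sub}}
\newcommand{\lsub}{\mathsf{lsub}}
\newcommand{\rpath}{\mathsf{rpath}}
\newcommand{\std}{\mathsf{std}}
\newcommand{\code}{\mathsf{code}}
\newcommand{\st}{\mathsf{st}}
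\newcommand{\gr}{\triangleleft}

\begin{document}

\begin{center}
{\Large\bfseries A short proof of a theorem of Wen and Yan\\[3pt]
on two-stack sortable permutations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip0.1in
\noindent\textbf{Abstract.}
Wen and Yan recently settled a conjecture of Claesson, Kitaev, and
Steingr\'imsson by finding a bijection from two-stack sortable
permutations to $\beta(1,0)$-trees that carries the quadruple
$(\comp,1+\asc,\ldr,\rmax)$ to $(\sub,\leaves,\lsub,\rpath)$.
We give a short, self-contained proof of their theorem. The statistics
$\asc$ and $\rmax$ are matched by encoding a permutation as a sequence
and cutting the sequence at its last zero. The other two then follow by
induction, because permutations and trees factor in the same way unless
both of these statistics equal $1$. No enumeration result and no
auxiliary statistic on trees is needed.

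\vskip0.1in
\noindent\textbf{Keywords:}
stack sorting, $\beta(1,0)$-tree, equidistribution, bijection.

\section{Introduction}

Sorting with a stack goes back to Knuth~\cite{Knuth}, and the iterated
version considered here to West~\cite{West}. The stack-sorting map $S$
acts on words with distinct letters. It fixes the empty word $\epsilon$
and satisfies
\[
S(L\,m\,R)=S(L)\,S(R)\,m
\]
whenever $m$ is the largest letter of $L\,m\,R$. We write $\TT_n$ for the
set of \emph{two-stack sortable} permutations of $[n]=\{1,\ldots,n\}$,
that is, those $\pi$ for which $S(S(\pi))$ is increasing.
Zeilberger~\cite{Zeilberger} proved West's conjectured formula for
$|\TT_n|$, which also counts rooted nonseparable planar maps with $n+1$
edges.

Jacquard and Schaeffer~\cite{JS} encoded these maps by
\emph{$\beta(1,0)$-trees}. These are rooted plane trees with positive
integer labels in which every leaf is labeled $1$, and the label of every
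internal node is at most the sum of the labels of its children, with
equality at the root. Let $\B_n$ consist of those with $n$ edges; the
only member of $\B_0$ is the single leaf $\circ$. For such a tree $B$,
let $\sub(B)$ be the degree of the root, $\leaves(B)$ the number of
leaves, $\lsub(B)$ the number of nonroot nodes with label $1$ on the
leftmost root-to-leaf path, and $\rpath(B)$ the number of edges of the
rightmost root-to-leaf path.

For a permutation $\pi=\pi_1\cdots\pi_n$, let $\asc(\pi)$ count the
indices $j$ with $\pi_j<\pi_{j+1}$, let $\ldr(\pi)$ be the length of the
longest decreasing prefix, and let $\rmax(\pi)$ count the letters that
exceed all later letters. The number of components, $\comp(\pi)$, is the
number of $j\in[n]$ such that $\pi_1\cdots\pi_j$ is a permutation of
$[j]$. All four statistics vanish on $\epsilon$.

Claesson, Kitaev, and Steingr\'imsson~\cite{CKS} related these two lists
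of statistics through the set $\A_n$ of permutations of $[n]$ that avoid
the dashed patterns $3\text{-}1\text{-}4\text{-}2$ and
$2\text{-}41\text{-}3$.

\begin{proposition}[{\cite[Theorem~9]{CKS}}]\label{prop:CKS}
Let $n\geq1$. Some bijection $\phi:\B_n\to\A_n$ carries
$(\sub,\leaves,\lsub,\rpath)$ to $(\comp,1+\asc,\ldr,\rmax)$.
\end{proposition}

They predicted the same behavior for two-stack sortable permutations.

\begin{conjecture}[{\cite[Conjecture~13]{CKS}}]\label{conj:CKS}
The joint distributions of $\comp$, $\asc$, $\ldr$ and $\rmax$ over
$\A_n$ and over $\TT_n$ coincide for all $n\geq1$.
\end{conjecture}

Wen and Yan~\cite{WY} deduced this conjecture from
Proposition~\ref{prop:CKS} and the following theorem, which is the
subject of this note.

\begin{theorem}[{\cite[Theorem~1.3]{WY}}]\label{thm:main}
Let $n\geq1$. There is a bijection $F:\TT_n\to\B_n$ with
\begin{equation}\label{eq:main}
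(\comp,1+\asc,\ldr,\rmax)\,\pi=(\sub,\leaves,\lsub,\rpath)\,F(\pi)
\end{equation}
for all $\pi\in\TT_n$.
\end{theorem}

The proof in~\cite{WY} transfers a decomposition of permutations due to
Fang~\cite{Fang} to trees. This takes a new tree statistic, the left-path
capacity, and two procedures of insertion and relabeling, one for all
trees and one for trees with root degree $1$. Surjectivity is obtained
from the known equality $|\TT_n|=|\B_n|$.

Our proof rests on two observations. The first is that any bijection
carrying just the pair $(1+\asc,\rmax)$ to $(\leaves,\rpath)$ can be
converted into one satisfying~\eqref{eq:main}. A bijection for the pair
is already implicit in the literature: B\'ona~\cite{Bona} turned the
Raney path decomposition of Goulden and West~\cite{GW} into a bijection
$\TT_n\to\B_n$, and one may compose it with the involution
of~\cite{CKS,CKS2}. We do not use these results, thanks to the second
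observation: after Fang's decomposition is iterated, a single cut yields
a decomposition of the Goulden--West type, and this agrees with a known
elementary decomposition of trees. The only result that we use without
proof is Knuth's theorem~\cite{Knuth} that $S(w)$ is increasing if and
only if $w$ avoids $231$, that is, has no subsequence $xyz$ with $z<x<y$.

\section{A short construction of the bijection $F$}

Subsections~\ref{sub:perm} and~\ref{sub:tree} generate permutations and
trees by parallel operations $D$ and $E$. They give a bijection $\chi$
for the pair of statistics in Subsection~\ref{sub:chi}, from which we
obtain $F$ in Subsection~\ref{sub:F}.

Put $\TT=\bigcup_{n\geq0}\TT_n$, where $\TT_0=\{\epsilon\}$, and
$\B=\bigcup_{n\geq0}\B_n$. By Knuth's theorem, $\pi\in\TT$ if and only if
$S(\pi)$ avoids $231$. The \emph{size} $|\cdot|$ is the length of a word
or the number of edges of a tree. For a word $w$, the permutation with
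the same relative order is $\std(w)$, and $w^{+m}$ is $w$ with every
letter increased by $m$.

\subsection{A decomposition of permutations}\label{sub:perm}

Let $\slmax(\pi)$ count the left-to-right maxima of $S(\pi)$, that is,
its letters that exceed all earlier letters. The next lemma is Fang's
decomposition \cite[Section~3]{Fang} with a different indexing. We
include a proof, which follows his.

\begin{lemma}\label{lem:fang}
For $\pi=L\,n\,R\in\TT_n$, put $\alpha=\std(L)$ and $\beta=\std(R)$, and
let $h$ be the number of left-to-right maxima of $S(R)$ that exceed all
letters of $L$. Then $\pi\mapsto(\alpha,\beta,h)$ is a bijection from
$\TT\setminus\{\epsilon\}$ onto the set of triples such that
\[
\alpha,\beta\in\TT,\qquad 0\leq h\leq\slmax(\beta),\qquad
h=\slmax(\beta)\ \text{ if }\alpha=\epsilon .
\]
Moreover, $\slmax(\pi)=\slmax(\alpha)+h+1$.
\end{lemma}

\begin{proof}
The last formula is immediate from $S(\pi)=S(L)S(R)\,n$. Now let
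$\pi=L\,n\,R$ be any permutation of $[n]$. The final letter of $S(\pi)$
lies in no occurrence of $231$, and the factors $S(L)$ and $S(R)$ avoid
$231$ exactly when $\alpha,\beta\in\TT$. This settles the case
$\alpha=\epsilon$.

Suppose that $\alpha,\beta\in\TT$ and $\alpha\neq\epsilon$. Then $S(L)$
ends with its largest letter $m$, and any $231$ in $S(\pi)$ starts in
$S(L)$ and ends in $S(R)$. There is one starting at a letter $x\neq m$ of
$S(L)$ exactly when $x$ exceeds a letter of $R$, since $m$ can serve as
the middle letter. There is one starting at $m$ exactly when, in $S(R)$,
a letter above $m$ precedes a letter below $m$. Hence $\pi\in\TT$ if and
only if the letters of $L$ other than $m$ are $1,\ldots,|L|-1$ and the
letters of $R$ below $m$ form a prefix of $S(R)$.

The members of $\TT$ with given $\alpha$ and $\beta$ therefore correspond
to the factorizations $S(\beta)=uw$ in which all letters of $u$ are below
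all letters of $w$. In such a factorization, $w$ is empty or starts at a
left-to-right maximum of $S(\beta)$. Every left-to-right maximum $y$
occurs in this way, since a letter before $y$ and a smaller letter after
$y$ would form a $231$ with $y$. As $h$ counts the left-to-right maxima
lying in $w$, it takes each of the values $0,\ldots,\slmax(\beta)$ once.
\end{proof}

We now iterate the lemma on $\beta$. A \emph{step} is a pair $(\alpha,h)$
with $\alpha\in\TT$ and $h$ a nonnegative integer. A sequence of steps
ending with $(\alpha,h)$ has \emph{height} $\slmax(\alpha)+h+1$, and the
empty sequence has height $0$. A step $(\alpha,h)$ \emph{may follow} a
sequence of height $H$ if
\[
h\leq H,\qquad\text{with equality when }\alpha=\epsilon .
\]
A \emph{code} is a finite sequence of steps, each of which may follow the
sequence before it. Let $\code(\epsilon)$ be empty and, in the notation
of Lemma~\ref{lem:fang}, let
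\[
\code(\pi)=\code(\beta)\,(\alpha,h).
\]
By the lemma and induction, this is a bijection from $\TT$ onto the set
of codes, and $\code(\pi)$ has height $\slmax(\pi)$. From $\pi=L\,n\,R$
we see that each step $(\alpha,h)$ contributes
\begin{equation}\label{eq:contribution}
(1,0,1)\ \text{ if }\alpha=\epsilon,\qquad
(|\alpha|+1,\ \asc(\alpha)+1,\ 1)\ \text{ if }\alpha\neq\epsilon
\end{equation}
to the triple $(|\pi|,\asc(\pi),\rmax(\pi))$, whatever the value of $h$.

For a sequence $Y$ of steps, obtain $Y^+$ by adding $1$ to every $h$. The
key fact is that, for every $\alpha\in\TT$,
\begin{equation}\label{eq:key}
\code(\alpha)\,Y\text{ is a code}
\iff
(\alpha,0)\,Y^+\text{ is a code}.
\end{equation}
Indeed, the single step $(\alpha,0)$ is a code whose height is one more
than that of $\code(\alpha)$. So at each step of $Y$, passing from the
left side to the right side raises both $h$ and $H$ by $1$.

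Let $\rho,\sigma\in\TT$ and $1\leq i\leq\rmax(\sigma)$. Splitting off the
last $i-1$ steps gives $\code(\sigma)=\code(\alpha)\,Y$ with
$\alpha\neq\epsilon$. By~\eqref{eq:key}, we can define $D(\rho)$ and
$E(\rho,\sigma,i)$ in $\TT$ by
\[
\code(D(\rho))=(\epsilon,0)\,\code(\rho)^+,\qquad
\code(E(\rho,\sigma,i))=\code(\rho)\,(\alpha,0)\,Y^+ .
\]
For example, $\code(1)=(\epsilon,0)$, $\code(132)=(\epsilon,0)(1,1)$ and
$\code(15342)=(\epsilon,0)(1,0)(1,2)$, so that $15342=E(1,132,2)$.

\begin{proposition}\label{prop:perm}
Every nonempty $\pi\in\TT$ has exactly one expression as $D(\rho)$ or
$E(\rho,\sigma,i)$, and its statistics are as follows:
\[
\begin{array}{c|ccc}
 &\text{size}&1+\asc&\rmax\\ \hline
D(\rho)&|\rho|+1&1+\asc(\rho)&\rmax(\rho)+1\\
E(\rho,\sigma,i)&|\rho|+|\sigma|+1&(1+\asc(\rho))+(1+\asc(\sigma))
 &\rmax(\rho)+i
\end{array}
\]
\end{proposition}

\begin{proof}
The first step of $\code(\pi)$ has $h=0$. Cutting at the last step with
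$h=0$ gives the unique factorization of the form
$\code(\pi)=X\,(\alpha,0)\,Y^+$. Here $X$ and $(\alpha,0)\,Y^+$ are codes,
and hence so is $\code(\alpha)\,Y$ by~\eqref{eq:key}. If
$\alpha=\epsilon$, then $X$ has height $0$ and is empty, so $\pi=D(\rho)$
with $\code(\rho)=Y$. If $\alpha\neq\epsilon$, then
$\pi=E(\rho,\sigma,i)$, where $\code(\rho)=X$,
$\code(\sigma)=\code(\alpha)\,Y$, and $Y$ has $i-1$ steps. The table
follows from~\eqref{eq:contribution}.
\end{proof}

\subsection{A decomposition of trees}\label{sub:tree}

The operations of this subsection are taken from~\cite{CKS,CKS2}. To
\emph{graft} $U\in\B$ onto a nonroot leaf $x$ of another tree is to
identify the root of $U$ with $x$, which keeps its label $1$. Conversely,
a $\beta(1,0)$-tree can be \emph{cut} at any nonroot node $x$ labeled
$1$. This gives an upper tree, in which $x$ is a leaf, and a lower tree
rooted at $x$, whose root label is reset as the definition requires. Both
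operations produce $\beta(1,0)$-trees.

Let $D(U)$ be the result of grafting $U$ onto the leaf of the one-edge
tree. For $V\in\B$ and $1\leq i\leq\rpath(V)$, form $E(U,V,i)$ as
follows. Add $1$ to the labels of the first $i$ nodes of the rightmost
path of $V$, starting with the root. Give the last of these nodes a new
rightmost child labeled $1$, and graft $U$ onto this child. At each of
the $i$ nodes, the label and the sum over the children both rise by $1$,
so $E(U,V,i)\in\B$.

\begin{proposition}\label{prop:tree}
Every $B\in\B\setminus\{\circ\}$ has exactly one expression as $D(U)$ or
$E(U,V,i)$, and its statistics are as follows:
\[
\begin{array}{c|ccc}
 &\text{size}&\leaves&\rpath\\ \hline
D(U)&|U|+1&\leaves(U)&\rpath(U)+1\\
E(U,V,i)&|U|+|V|+1&\leaves(U)+\leaves(V)&\rpath(U)+i
\end{array}
\]
\end{proposition}

\begin{proof}
The table is read off from the definitions. Let $x$ be the highest
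nonroot node labeled $1$ on the rightmost path of $B$. In either
expression, $x$ must be the node where $U$ was grafted, and it has a
sibling just in the second case. This gives uniqueness.

For existence, cut $B$ at $x$ and let $U$ be the lower tree. If $x$ has
no sibling, then its parent is labeled $1$ and so is the root, whence
$B=D(U)$. Otherwise, let $i$ be the number of proper ancestors of $x$.
Their labels are at least $2$: for the nonroot ones by the choice of $x$,
and for the root because it has several children or a child with label
at least $2$. Delete $x$ from the upper tree and lower these labels by
$1$. At each ancestor the sum over the children also falls by $1$. We
obtain $V\in\B$ whose rightmost path begins with these $i$ internal
nodes, and $B=E(U,V,i)$.
\end{proof}

\subsection{The bijection $\chi$}\label{sub:chi}

Put $\chi(\epsilon)=\circ$ and
\[
\chi(D(\rho))=D(\chi(\rho)),\qquad
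\chi(E(\rho,\sigma,i))=E(\chi(\rho),\chi(\sigma),i).
\]

\begin{proposition}\label{prop:chi}
For every $n\geq0$, these rules define a bijection $\chi:\TT_n\to\B_n$
that carries $(1+\asc,\rmax)$ to $(\leaves,\rpath)$.
\end{proposition}

\begin{proof}
For $n=0$ both pairs equal $(1,0)$. If the claim holds below $n$, then
$\rmax(\sigma)=\rpath(\chi(\sigma))$, so $i$ has the same range on both
sides. The claim for $n$ now follows from Propositions~\ref{prop:perm}
and~\ref{prop:tree}, whose tables agree.
\end{proof}

\subsection{The bijection $F$}\label{sub:F}

From now on, all permutations and trees have positive size. Write
\[
\st(\pi)=(\comp,1+\asc,\ldr,\rmax)\,\pi,\qquad
\st(B)=(\sub,\leaves,\lsub,\rpath)\,B .
\]
Call a permutation or a tree \emph{prime} if the first and third entries
of $\st$ both equal $1$. The other objects will be factored by two
products. For permutations $\sigma$ and $\tau$ of sizes $k$ and $m$, let
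\[
\sigma\oplus\tau=\sigma\,\tau^{+k},\qquad
\sigma\gr\tau=(\sigma_1+m)\;\tau\;(\sigma_2\cdots\sigma_k)^{+m}.
\]
For example, $231\oplus12=23145$ and $231\gr12=41253$. For trees,
$U\oplus V$ is obtained by merging the two roots, with $U$ on the left,
and adding their labels, while $U\gr V$ is obtained by grafting $V$ onto
the leftmost leaf of $U$. Both ways of splitting a tree appear
in~\cite{CKS}, and $\oplus$ is also used in~\cite{WY}.

\begin{lemma}\label{lem:factor}
In each of the families $\TT$ and $\B$, the nonprime members are exactly
the following products of members $P$ and $Q$, and each arises once:
\begin{enumerate}
\item[\rm(a)] $P\oplus Q$, where the first entry of $\st(P)$ is $1$;
\item[\rm(b)] $P\gr Q$, where $P$ is prime.
\end{enumerate}
Both products have size $|P|+|Q|$. If $\st(P)=(1,a,l,r)$ and
$\st(Q)=(c',a',l',r')$, then, in the respective cases,
\begin{align}
\st(P\oplus Q)&=(1+c',\ a+a',\ l,\ r'),\label{eq:sum}\\
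\st(P\gr Q)&=
\begin{cases}
(1,\ a+a'-1,\ 1+l',\ r),&|P|\geq2,\\
(1,\ a',\ 1+l',\ 1+r'),&|P|=1.
\end{cases}\label{eq:graft}
\end{align}
\end{lemma}

\begin{proof}
\textbf{Case 1: trees.}
A tree with $\sub\geq2$ is uniquely of the form~(a), with $P$ its first
branch, and \eqref{eq:sum} is clear. A tree with $\sub=1$ and
$\lsub\geq2$ is uniquely of the form~(b): cut it at the highest nonroot
node labeled $1$ on its leftmost path. In~\eqref{eq:graft}, only the
entry $r$ needs comment. A tree with one leaf is a path whose labels are
all $1$, so a prime tree with $|P|\geq2$ has at least two leaves.
Grafting onto its leftmost leaf therefore preserves its rightmost path.

\medskip\noindent
\textbf{Case 2: permutations.}
If a word $w$ is empty or starts with a letter larger than all letters of
$u$, then
\begin{equation}\label{eq:concat}
S(uw)=S(u)\,S(w),
\end{equation}
as follows by induction on splitting $w$ at its largest letter. Hence
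\[
S(\sigma\oplus\tau)=S(\sigma)\oplus S(\tau),\qquad
S(\sigma\gr\tau)=S(\tau)\oplus S(\sigma)\ \text{ if }\ldr(\sigma)=1 .
\]
Applying $S$ again shows that either product lies in $\TT$ if and only if
both factors do. In particular, $\pi\in\TT$ with $\comp(\pi)\geq2$ is
uniquely of the form~(a), with $P$ its first component, and
\eqref{eq:sum} is clear.

Now let $\pi\in\TT$ have $\comp(\pi)=1$ and $\ldr(\pi)\geq2$. There is a
unique way to write $\pi=x\,\tau\,w$, where the letter $x$ exceeds all
letters of the nonempty word $\tau$, and $w$ is empty or starts with a
letter above $x$. By~\eqref{eq:concat}, $S(\pi)=S(\tau)\,x\,S(w)$. This
word avoids $231$, so no letter of $\tau$ exceeds a letter of $w$. Thus
$\tau$ consists of the smallest letters of $\pi$. It follows that
$\pi=\sigma\gr\tau$ with $\sigma=\std(xw)$, and that this is the only
such expression with $\ldr(\sigma)=1$.

It remains to find the statistics of $\sigma\gr\tau$ when
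$\ldr(\sigma)=1$. A nonempty prefix that is a permutation contains the
first letter $x$, and hence all of $\tau$. So
$\comp(\sigma\gr\tau)=\comp(\sigma)$; in particular, the $\sigma$ found
above is prime. The block $\tau$ is entered by a descent and, unless it
ends the word, left by an ascent, which replaces the first ascent of
$\sigma$. Hence $\asc(\sigma\gr\tau)=\asc(\sigma)+\asc(\tau)$ and
$\ldr(\sigma\gr\tau)=1+\ldr(\tau)$. Finally, $\rmax(\sigma\gr\tau)$
equals $\rmax(\sigma)$ if $|\sigma|\geq2$, since a larger letter then
follows $\tau$, and equals $1+\rmax(\tau)$ if $|\sigma|=1$. This
proves~\eqref{eq:graft}.
\end{proof}

The lemma lets us match the nonprime objects by induction. The prime ones
are then matched by the standard device of subtracting one bijection from
another, which goes back to Garsia and Milne~\cite{GM} and
Gordon~\cite{Gordon}.

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:main}]
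Suppose that $F$ has been constructed for all positive sizes below $n$.
For the products of size $n$ in (a) and (b), of which there are none when
$n=1$, put
\[
F(\sigma\oplus\tau)=F(\sigma)\oplus F(\tau),\qquad
F(\sigma\gr\tau)=F(\sigma)\gr F(\tau).
\]
By Lemma~\ref{lem:factor}, this is an $\st$-preserving bijection between
the nonprime members of $\TT_n$ and those of $\B_n$.

On the finite set $\TT_n\cup\B_n$, draw an arrow $\pi\to\chi(\pi)$ for
every permutation $\pi$, and an arrow $B\to F^{-1}(B)$ for every nonprime
tree $B$. Each vertex has one incoming and one outgoing arrow, except
that no arrow enters a prime permutation and no arrow leaves a prime
tree. The graph is therefore a disjoint union of cycles and paths, and
the paths pair the prime permutations with the prime trees. For prime
$\pi$, let $F(\pi)$ be the end of the path that starts at $\pi$.

Every arrow preserves the second and fourth entries of $\st$, by
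Proposition~\ref{prop:chi} and the first paragraph. The first and third
entries equal $1$ at both ends of the path. Hence $\st(F(\pi))=\st(\pi)$
for prime $\pi$ as well, and $F:\TT_n\to\B_n$ is a bijection
satisfying~\eqref{eq:main}.
\end{proof}

For example, the only prime member of $\TT_3$ is $231$. We have
\[
231=E(1,1,1),\qquad 132=1\oplus21=D(12),\qquad
312=1\gr12=E(\epsilon,21,2),
\]
which gives the path in Fig.~\ref{fig:path}. Both of its ends have
$\st=(1,2,1,2)$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[
  v/.style={circle,draw,fill=white,inner sep=0pt,minimum size=5pt},
  line width=0.6pt]
\node at (0,-0.8) {$231$};
\draw[->] (0.5,-0.8)--(1.2,-0.8) node[midway,above] {$\chi$};

\node[v,label=right:$2$] (a0) at (2.1,0) {};
\node[v,label=below:$1$] (a1) at (1.7,-0.8) {};
\node[v,label=right:$1$] (a2) at (2.5,-0.8) {};
\node[v,label=right:$1$] (a3) at (2.5,-1.6) {};
\draw (a0)--(a1) (a0)--(a2) (a2)--(a3);

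\draw[->] (3.3,-0.8)--(4.1,-0.8) node[midway,above] {$F^{-1}$};
\node at (4.6,-0.8) {$132$};
\draw[->] (5.1,-0.8)--(5.8,-0.8) node[midway,above] {$\chi$};

\node[v,label=right:$1$] (b0) at (6.5,0) {};
\node[v,label=right:$1$] (b1) at (6.5,-0.8) {};
\node[v,label=left:$1$]  (b2) at (6.1,-1.6) {};
\node[v,label=right:$1$] (b3) at (6.9,-1.6) {};
\draw (b0)--(b1) (b1)--(b2) (b1)--(b3);

\draw[->] (7.4,-0.8)--(8.2,-0.8) node[midway,above] {$F^{-1}$};
\node at (8.7,-0.8) {$312$};
\draw[->] (9.2,-0.8)--(9.9,-0.8) node[midway,above] {$\chi$};

\node[v,label=right:$2$] (c0) at (10.6,0) {};
\node[v,label=right:$2$] (c1) at (10.6,-0.8) {};
\node[v,label=left:$1$]  (c2) at (10.2,-1.6) {};
\node[v,label=right:$1$] (c3) at (11.0,-1.6) {};
\draw (c0)--(c1) (c1)--(c2) (c1)--(c3);
\end{tikzpicture}
\caption{The path from $231$ to $F(231)$.}
\label{fig:path}
\end{figure}

\end{document}
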